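\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Nef}{Nef}
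\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Nef cones in families of Calabi--Yau fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a smooth projective family of Calabi--Yau fourfolds, the nef cone is constant over a dense Zariski open subset of the base. This was previously known assuming the cone conjecture. The proof rests on a local theorem: if a small crepant contraction of a smooth fourfold deforms to an isomorphism, then it contracts disjoint planes with normal bundle $\Omega_{\P^2}$. As an application, we show that a bounded family of Calabi--Yau fourfolds has only finitely many nef cones.
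\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ampleness of one line bundle is an open condition in a projective family. The nef cone involves infinitely many line bundles, so a priori it is constant only outside a countable union of proper subvarieties of the base. This union can be dense, as it is for the blow-ups of $\P^2$ at nine points. For Fano manifolds it is empty by theorems of Wi\'sniewski (\cite{Wis1}, \cite{Wis2}). Calabi--Yau manifolds lie between these extremes. Wilson \cite{Wil} showed that the nef cone of a Calabi--Yau threefold can jump, and that the jumps come from surfaces ruled over elliptic curves. In higher dimensions there is a new difficulty: a small contraction may also disappear under deformation.

It is expected that the nef cone is nevertheless constant over a Zariski open subset in every family of Calabi--Yau manifolds. Such comparisons of cones are used in boundedness problems (see e.g., \cite[Section 5]{FHS}). Choi, Li, Li and Zhou \cite{CLLZ} proved the expected statement under the assumption that the geometric generic fibre is a Morrison--Kawamata dream space, which includes the cone conjecture for that fibre. We prove it without this assumption in dimension four, the first dimension where the new difficulty appears.

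The ground field is $\C$. A \emph{Calabi--Yau manifold} is a smooth connected projective variety $X$ with $\omega_X\cong\cO_X$ and $H^1(\cO_X)=H^2(\cO_X)=0$.

\begin{theorem}[=Theorem \ref{thm-main} and Corollary \ref{cor-finite}]\label{intro-main}
Let $X\to T$ be a smooth projective family of Calabi--Yau manifolds of dimension at most four over an irreducible variety. Then the points $t\in T$ where $\Nef(X_t)$ differs from the nef cone of a very general fibre form a proper Zariski closed subset of $T$. Moreover, the pairs $(H^2(X_t,\Z),\Nef(X_t))$ fall into finitely many isomorphism classes.
\end{theorem}

Together with the results of Amerik and Verbitsky on symplectic manifolds (\cite{AV1}, \cite{AV2}, \cite{AV3}), this settles the question for all smooth fourfolds with vanishing first Chern class. Here the Picard number may jump on a dense set, so we consider the classes coming from the total space.

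\begin{theorem}[=Theorem \ref{thm-c1}]\label{intro-c1}
Let $X\to T$ be a smooth projective family of fourfolds with numerically trivial canonical divisor over an irreducible variety. There is a dense Zariski open subset $U\subseteq T$ such that every line bundle on $X$ which is nef on a very general fibre is nef on all fibres over $U$.
\end{theorem}

The jumps are caused by morphisms of the following kind.

\begin{definition}\label{def-transient}
Let $\cX\to\Delta$ be a smooth projective morphism with connected fibres $X_t$ onto a smooth pointed curve $(\Delta,0)$. A \emph{transient contraction} is a birational morphism $g:\cX\to\cV$ over $\Delta$, with $\cV$ normal and projective over $\Delta$, such that $K_\cX$ is numerically $g$-trivial and
$$\emptyset\neq\Exc(g)\subsetneq X_0.$$
We call $g$ \emph{divisorial} if $\Exc(g)$ contains a divisor of $X_0$, and \emph{small} otherwise.
\end{definition}

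To a transient contraction we attach an integral Hodge class on $X_0$ which has bounded norm and does not remain a Hodge class along $\Delta$. The theorem of Cattani, Deligne and Kaplan \cite{CDK} then confines the jumps to a proper closed subset. In the divisorial case, the flop of $g$ is a second deformation of the same manifold $X_0$. This is the mechanism behind the Weyl group actions studied in \cite{Wil}, \cite{Ma} and \cite{Lu}, and it gives the required class in every dimension. The small case needs the following classification, which is the core of the paper. It does not assume that the fibres are Calabi--Yau.

\begin{theorem}[=Theorem \ref{thm-planes}]\label{intro-planes}
Let $g$ be a small transient contraction of a family of fourfolds. Then $\Exc(g)$ is a disjoint union of planes $F\cong\P^2$ with $N_{F/X_0}\cong\Omega_{\P^2}$.
\end{theorem}

The closest earlier result is due to Wierzba and Wi\'sniewski \cite{WW}, who reached this conclusion for small contractions of symplectic fourfolds. As they do, we start from the normalizations of the exceptional surfaces and use vanishing theorems and the flop. We have no $2$-form, however. We control the singularities of the exceptional locus by a filtration by multiplier ideals, and by a connectedness theorem applied to the space of rational curves.

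We do not classify small transient contractions in dimension five or more, and we leave Theorem \ref{intro-main} open there. The conditional theorem of \cite{CLLZ} also covers singular fibres and other cones, which we do not consider.

Section \ref{sec-prelim} states the known results that we use. Section \ref{sec-transient} produces a transient contraction from a jump of the nef cone. Theorem \ref{intro-planes} is proved in Section \ref{sec-small}. The Hodge classes are constructed in Section \ref{sec-hodge}, and Theorems \ref{intro-main} and \ref{intro-c1} are deduced in Section \ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

Our terminology for singularities of pairs is that of \cite{KM}.

\subsection{Families of Calabi--Yau manifolds}
A Calabi--Yau $n$-fold has no nonzero vector field. Its Kuranishi family is universal and has a smooth base. By the local Torelli theorem, the line $H^{n,0}\subseteq H^n$ locally determines the point of this base.

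Let $f:X\to T$ be a smooth projective family of Calabi--Yau $n$-folds over a smooth irreducible quasi-projective variety. We say that the family is \emph{marked} if $R^2f_*\Q$ is constant. This can be achieved by a finite \'etale base change, because the monodromy preserves a lattice and a definite form. We then write $\Lambda$ for the common space $H^2(X_t,\Q)=N^1(X_t)_\Q$. By the global invariant cycle theorem, every element of $\Lambda$ is the class of a $\Q$-divisor on $X$. The cone
$$\mathcal A:=\bigcup_{t\in T}\Amp(X_t)\subseteq\Lambda_\R$$
is the ample cone of a very general fibre.

We will use the subvariation $\T\subseteq R^nf_*\Q$ with fibres
$$\T_t:=\{x\in H^n(X_t,\Q)\mid x\cup D=0\text{ for all }D\in\Lambda\}.$$
Its complexification contains $H^{n,0}(X_t)$. It consists of primitive classes for every polarization, so the intersection form polarizes it, up to the usual sign. We denote by $\T_\Z$ its lattice of integral classes modulo torsion.

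\subsection{Hodge loci}

\begin{lemma}[\cite{CDK}]\label{lem-cdk}
Let $(\mathbb H,Q)$ be a polarized integral variation of Hodge structure of weight $2p$ on a smooth irreducible quasi-projective variety $T$, and let $K>0$. There is a dense Zariski open subset $U\subseteq T$ with the following property. If $s\in U$ and $u\in\mathbb H_s$ is an integral class of type $(p,p)$ with $Q(u,u)\leq K$, then $u$ remains of type $(p,p)$ near $s$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{CDK}, the pairs $(s,u)$ as above with $s\in T$ form an algebraic variety finite over $T$. Remove from $T$ the images of the components which do not dominate $T$.
\end{proof}

\subsection{Rational curves and connectedness}
For a morphism $f:\P^1\to Y$ to a smooth variety, the scheme $\Mor(\P^1,Y)$ is defined near $[f]$ by $h^1(f^*T_Y)$ equations in a smooth space of dimension $h^0(f^*T_Y)$ (\cite[Sections I.2 and II.1]{Ko}).

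\begin{theorem}[{\cite[Theorem 0.2]{CMS}}]\label{thm-cms}
Let $Y$ be a normal projective variety of dimension $m$, and fix an irreducible component of the space of rational curves on $Y$. Suppose that its members through a general point form a proper family which covers $Y$. Then $Y\cong\P^m$.
\end{theorem}

\begin{theorem}[{\cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}}]\label{thm-conn}
Let $M$ be a germ defined by $r$ equations in a smooth germ of dimension $d$. If $M=M_1\cup M_2$ with $M_1,M_2$ proper closed subgerms, then $\dim(M_1\cap M_2)\geq d-r-1$.
\end{theorem}

\subsection{Vanishing and slopes}
A morphism $\pi:Y\to V$ of projective varieties is \emph{semismall} if $\dim Y\times_VY=\dim Y$. Suppose that $\pi$ is semismall and $Y$ is smooth. Then the Kodaira--Akizuki--Nakano vanishing theorem holds for pullbacks of ample line bundles on $V$ (see \cite[Section 2]{dCM}). With Serre vanishing, this gives
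\begin{equation}\label{eq-kan}
R^q\pi_*\Omega_Y^p=0\quad\text{for }p+q>\dim Y.
\end{equation}

We call a vector bundle on $\P^2$ \emph{generically nef} if all its torsion-free quotients have nonnegative degree. This property is preserved by extensions. It is also preserved by symmetric powers, since tensor products of semistable sheaves are semistable modulo torsion. A generically nef bundle has no nonzero map to $\cO(-1)$.

\section{Transient contractions}\label{sec-transient}

We first relate Definition \ref{def-transient} to the nef cone. A transient contraction is \emph{extremal} if the classes of the contracted curves span a single ray.

\begin{lemma}\label{lem-wall}
Let $X\to T$ be a marked family of Calabi--Yau $n$-folds, and let $s\in T$ satisfy $\Amp(X_s)\neq\mathcal A$. Then there is a morphism $(\Delta,0)\to(T,s)$ from a smooth pointed curve such that $\cX=X\times_T\Delta$ has an extremal transient contraction.
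\end{lemma}

\begin{proof}
Since $\mathcal A$ is connected, it meets the boundary of $\Nef(X_s)$. The classes in this intersection have positive top self-intersection, so they are big on $X_s$. The nef cone of $X_s$ is locally rational polyhedral inside the big cone (\cite[Theorem 5.7]{Ka1}). Hence we can choose a rational class $L\in\mathcal A$ in the relative interior of a facet of $\Nef(X_s)$.

The class $L$ is ample over a dense Zariski open subset of $T$. Choose $\Delta$ so that $L$ is ample on $X_t$ for all $t\in\Delta\setminus\{0\}$. Then $L$ is nef and big over $\Delta$, and the base point free theorem gives the required morphism.
\end{proof}

\begin{remark}\label{rmk-dim}
Let $g:\cX\to\cV$ be a transient contraction of a family of $n$-folds. By \cite{Ka2}, $\Exc(g)$ is covered by contracted rational curves. If $f:\P^1\to\cX$ is a contracted curve, then
\begin{equation}\label{eq-chi}
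h^0(f^*T_\cX)-h^1(f^*T_\cX)=n+1,
\end{equation}
and every small deformation of $f$ is contracted too. Thus each contracted rational curve moves inside $\Exc(g)$ in a family of dimension at least $n-2$. In particular, there is no small transient contraction when $n\leq3$.
\end{remark}

Planes with the normal bundle in Theorem \ref{intro-planes} exist on fourfolds without holomorphic $2$-forms.

\begin{example}
Let $S$ be an Enriques surface containing a smooth rational curve $C$. A neighbourhood of $C$ carries a symplectic form, and the plane $C^{[2]}\subseteq S^{[2]}$ is Lagrangian for the induced form. Its normal bundle is therefore $\Omega_{\P^2}$. This plane lifts to the universal cover of $S^{[2]}$, which is a Calabi--Yau fourfold (\cite{OS}).
\end{example}

\section{Small transient contractions of fourfolds}\label{sec-small}

This section is devoted to the following result.

\begin{theorem}\label{thm-planes}
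Let $g:\cX\to\cV$ be a small transient contraction of a family of fourfolds. Then every positive-dimensional fibre $F$ of $g$, with its reduced structure, is isomorphic to $\P^2$, and $N_{F/X_0}\cong\Omega_{\P^2}$.
\end{theorem}

\begin{lemma}\label{lem-normalization}
Every irreducible component of $\Exc(g)$ is a surface which is contracted to a point and has normalization $\P^2$.
\end{lemma}

\begin{proof}
Let $F_1$ be a component, so that $\dim F_1\leq2$. Among the families of contracted rational curves covering $F_1$, choose a maximal one of least degree with respect to an ample divisor. It has dimension at least two by Remark \ref{rmk-dim}. So $F_1$ is a surface, and the members through a general point cover $F_1$. In particular $g(F_1)$ is a point. These members form a proper family, since a degenerate member would contain a curve of smaller degree through the general point. We lift the family to the normalization and apply Theorem \ref{thm-cms}.
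\end{proof}

From now on we fix a positive-dimensional fibre $F=g^{-1}(v)_{\rm red}$, with normalization $\nu:\wt F\to F$. By Lemma \ref{lem-normalization}, the restriction of $g$ to $X_0$ is semismall, so \eqref{eq-kan} applies to it. We replace $\cV$ by a small affine neighbourhood of $v$, and $\cX$ and $X_0$ by its preimages. Then $F=\Exc(g)$, and $K_\cX\sim0$ by the base point free theorem. We may assume that $T_{X_0}\cong\Omega^3_{X_0}$. By Grauert--Riemenschneider vanishing and \eqref{eq-kan},
\begin{equation}\label{eq-van}
H^i(\cO_\cX)=H^i(\cO_{X_0})=0\quad(i>0),\qquad H^2(T_{X_0})=0.
\end{equation}
All coherent sheaves on $\c X$ have vanishing $H^3$. We will therefore use the following fact freely: if $H^2(\mathcal E)=0$ and $\mathcal E\to\mathcal E'$ has cokernel supported on a curve, then $H^2(\mathcal E')=0$. We fix a $g$-ample line bundle $L$.

\begin{lemma}\label{lem-flop}
After shrinking $\cV$, the following hold.
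\begin{enumerate}
\item[$(1)$] For some $m>0$, there are three sections of $L^{-m}$ whose common zero set is $F$.
\item[$(2)$] If $F$ is reducible, then each component of $F$ meets another one along a curve.
\item[$(3)$] $H^1(\cX,L^{-j})=0$ for all $j>0$. The same is true for any $g$-ample line bundle defined over an affine \'etale neighbourhood of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{BCHM}, the small modification $\cX^+=\Proj_\cV\bigoplus_{j\geq0}g_*L^{-j}$ exists. It is crepant to $\cX$, hence terminal. Let $F^+$ be its fibre over $v$. Suppose that $F^+$ has a component of dimension three. Then $\cX^+$ is smooth at the generic point of this component, and blowing it up gives a divisor of discrepancy $1$. But the centre of this divisor on $\cX$ lies in $F$, which has codimension three, so its discrepancy is at least $2$. Thus $\dim F^+\leq2$.

(1) For divisible $m$, the transform of $L^{-m}$ on $\cX^+$ is globally generated. Three general sections have no common zero on $F^+$, hence none on $\cX^+$ after shrinking $\cV$. On $\cX$ they vanish along $F$, because $L|_F$ is ample.

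(2) The fibre $F$ is connected. If a component met the others in only finitely many points, then by (1) the germ of $F$ at such a point would contradict Theorem \ref{thm-conn}.

(3) The reflexive transform $\mathcal M$ of $L^{-j}$ on $\cX^+$ is $\Q$-Cartier, so it is Cohen--Macaulay (\cite[Corollary 5.25]{KM}). Both $F$ and $F^+$ have codimension at least three. Therefore
$$H^1(\cX,L^{-j})=H^1(\cX\setminus F,L^{-j})=H^1(\cX^+,\mathcal M),$$
and the last group is zero by Kawamata--Viehweg vanishing. The argument is unchanged over an \'etale neighbourhood.
\end{proof}

The next lemma is a form of the usual tie-breaking argument for non-klt centres (cf. \cite[Chapter 10]{La}). It will bound the conductor of $F$.

\begin{lemma}\label{lem-mult}
Let $J\subsetneq\cO_\cX$ be an ideal such that $\cO_\cX/J$ is supported on $F$ and has no nonzero subsheaf of dimension less than two. Then there are ideals $\cJ\subseteq\cJ'$, trivial outside $F$, such that:
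\begin{enumerate}
\item[$(1)$] $\cJ\subseteq J$ and $\cJ'\not\subseteq J$;
\item[$(2)$] $H^i(\cJ)=H^i(\cJ')=0$ for $i>0$;
\item[$(3)$] $\cJ'/\cJ\cong\nu_*\cG$ for a torsion-free sheaf $\cG$ on one component of $\wt F$.
\end{enumerate}
In particular, $H^i(\cG)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the ideal generated by the sections in Lemma \ref{lem-flop} (1). Take a log resolution $\mu:W\to\cX$ of $\mathfrak b$ by blow-ups over $F$, and write $\mathfrak b\cO_W=\cO_W(-B)$. There is an effective exceptional divisor $P$ with $-P$ $\mu$-ample. For small $\epsilon>0$, the divisor
$$-B-\epsilon P=(-B-m\mu^*L)+(m\mu^*L-\epsilon P)$$
is ample over $\cV$. By perturbing $B+\epsilon P$, we obtain an effective $\R$-divisor $G$ with support $\mu^{-1}(F)$ such that $-G$ is ample over $\cV$ and the coefficients of $G$ are linearly independent over $\Q$. For $c>0$, put
$$\cJ_c:=\mu_*\cO_W(K_{W/\cX}-\lfloor cG\rfloor).$$
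By Kawamata--Viehweg vanishing, the higher direct images of this line bundle under $\mu$ and $g\circ\mu$ vanish. Hence $\cJ_c$ has no higher cohomology.

We have $\cJ_c=\cO_\cX$ for small $c$, and $\cJ_c\subseteq J$ for large $c$. Let $c$ be the least value with $\cJ_c\subseteq J$. Set $\cJ=\cJ_c$ and $\cJ'=\cJ_{c'}$, with $c'$ slightly less than $c$. Exactly one component $E$ of $cG$ has an integral coefficient, so $\cJ'/\cJ$ is the direct image of a line bundle on $E$. This sheaf has a nonzero map to $\cO_\cX/J$, so $\mu(E)$ is a component of $F$. As $E$ is smooth, $\mu|_E$ factors through $\wt F$, which proves (3).
\end{proof}

\begin{lemma}\label{lem-injective}
Let $B\subseteq F$ be an irreducible curve such that every one-dimensional component of $\nu^{-1}(B)$ is rational. Then a general point of $B$ has only one preimage in $\wt F$.
\end{lemma}

\begin{proof}
Suppose not. Then $B$ is disjoint from the open subset $U\subseteq F$ over which $\nu$ is an isomorphism. Choose a curve $D\subseteq\nu^{-1}(B)$ of largest degree $e$ over $B$. Let $\wt f:\P^1\to\wt F$ be the normalization of $D$, and let $M$ be the reduced analytic germ of $\Mor(\P^1,\cX)$ at $f=\nu\circ\wt f$. All maps in $M$ have image in $F$. The germ of $\Mor(\P^1,\wt F)$ at $\wt f$ is smooth and finite over $M$. Let $M_1\subseteq M$ be its image.

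Consider a map $f'\in M_1$ whose image meets $U$. It has a unique lift to $\wt F$. Any family of deformations of $f'$ over a normal base also lifts to $\wt F$, so $M=M_1$ near $f'$. A general map in $M_1$ meets $U$, and hence $M_1$ is an irreducible component of $M$. The maps in $M_1$ which miss $U$ are reparametrizations of $f$, and they form a set of dimension three. The other components of $M$ can meet $M_1$ only in this set. By \eqref{eq-chi} and Theorem \ref{thm-conn}, they would meet it in dimension at least four. Therefore $M=M_1$.

If $e>1$, then the maps in $M$ with image $B$ form a set of dimension $2e+1>3$, a contradiction. If $e=1$, then another curve in $\nu^{-1}(B)$ gives a second lift of $f$. A general small deformation of this lift gives a point of $M$ whose unique lift is not close to $\wt f$. This again contradicts $M=M_1$.
\end{proof}

\begin{proposition}\label{prop-shape}
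The fibre $F$ is irreducible, and one of the following holds.
\begin{enumerate}
\item[$(1)$] $F\cong\P^2$.
\item[$(2)$] There is a line $R\subseteq\P^2$ which $\nu$ maps isomorphically onto the singular locus $B$ of $F$. The complete local rings of $F$ along $B$ are $\C[[x,y^2,y^3]]$, where $R=\{y=0\}$. In particular, $F$ is a local complete intersection, $\nu^*\omega_F\cong\cO(-1)$, and $\nu_*\cO_{\P^2}/\cO_F\cong\cO_R(-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-mult} to the ideal of $F$, and let $\wt F_1\cong\P^2$ be the component which carries $\cG$. The composition $\nu_*\cG\to\cO_F\subseteq\nu_*\cO_{\wt F}$ is $\cO_{\wt F}$-linear, because this holds generically and the target is torsion-free. Its image is a nonzero ideal of $\cO_{\wt F_1}$, contained in the conductor, with vanishing $H^2$. So the divisorial part $C$ of the conductor on $\wt F_1$ satisfies $H^2(\cO(-C))=0$, that is,
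$$\deg C\leq2.$$

Let $B\subseteq\nu(\wt F_1)$ be an irreducible curve along which $F$ is singular. It is the image of a component of $C$, so it is rational. Put $\cQ=\nu_*\cO_{\wt F}/\cO_F$. Since $H^1(\cO_{\wt F})=H^2(\cO_F)=0$, we have $H^1(\cQ)=0$. Let $D\subseteq\nu^{-1}(B)$ be any irreducible curve, and let $\wt D\to\wt B$ be the map of normalizations. The natural map $\cQ\to\cO_{\wt D}/\cO_{\wt B}$ of sheaves on $F$ has cokernel of finite length, so $H^1(\cO_{\wt D}/\cO_{\wt B})=0$. It follows that $D$ is rational. By Lemma \ref{lem-injective}, $\nu$ is injective over a general point of $B$. In particular, $B$ lies on no other component of $F$, and $F$ is irreducible by Lemma \ref{lem-flop} (2).

At the generic point of such a curve $B$, the normalization of $\cO_F$ is a discrete valuation ring with the same residue field. Its maximal ideal is not contained in $\cO_F$, so the coefficient of $C$ there is at least two. Thus $C=0$, or $C=2R$ for a line $R$.

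Since $F$ is irreducible, $\cO_\cX/\cJ'$ has dimension at most one. Hence $\cG$ has rank one, and we may regard it as an ideal of $\cO_F$. We have $H^1(\cO_\cX/\cJ')=0$ by \eqref{eq-van} and Lemma \ref{lem-mult} (2). Therefore its quotient $\cO_F/\cG$ has vanishing $H^1$, and so does $\cO_F$. This gives $H^0(\cQ)=0$. If $C=0$, then $\cQ$ has finite length, so $\cQ=0$ and (1) holds.

Now let $C=2R$. Write $\cG=I_Z(-C')$ with $Z$ zero-dimensional and $C'\geq2R$. From $H^2(\cG)=0$ we get $C'=2R$, and then from $H^1(\cG)=0$ we get $Z=\emptyset$. So $\cO_F/\cG$ is a subring of $\cO_{2R}$. It has no embedded points, and it has length one at the generic point. Hence it is the structure sheaf of $B=\nu(R)$. As $H^1(\cO_B)=0$, the map $R\to B$ is an isomorphism. Choose a local function $x$ on $F$ which restricts to a coordinate on $B$, and a local equation $y$ of $R$. The completion of $\cO_F$ is then $\C[[x]]+y^2\C[[x,y]]$. This proves (2).
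\end{proof}

\begin{proposition}\label{prop-nocusp}
Case $(2)$ of Proposition \ref{prop-shape} does not occur.
\end{proposition}

\begin{proof}
Suppose that it does. Let $I$ be the ideal of $F$ in $X_0$, and let $N$ be the dual of the rank two bundle $N^*=I/I^2$. By adjunction, $\det N\cong\omega_F$, so $\nu^*N^*$ has degree one. We will obtain contradictory bounds on the integer $c:=c_2(\nu^*N)$.

The map $T_{X_0}\to N$ is surjective outside $B$, so $H^2(N)=0$ by \eqref{eq-van}. Since $N^*\otimes\omega_F\cong N$, Serre duality gives $H^0(N)=0$. Hence
$$0\geq\chi(N)=\chi(\nu^*N)-\chi(\nu^*N|_R(-1))=(1-c)+1,$$
and $c\geq2$.

We claim that $\nu^*N^*$ is generically nef. Otherwise there is a map $\psi:\nu^*N^*\to\cO(e)$ with $e<0$ which is surjective outside a finite set. Let $\cL$ be the image of $N^*\to\nu_*\cO(e)$, and consider the induced map
$$N^*|_B\longrightarrow\nu_*\cO_{2R}(e).$$
These are rank two bundles on $B$, of degrees $1$ and $2e-1<1$. So the map has generic rank at most one. At the generic point its image surjects onto $\cO_R(e)$, and therefore contains no nonzero $\cO_{2R}$-submodule. Consequently, every $\cO_{\P^2}$-submodule of $\cO(e)$ contained in $\cL$ lies in $\cO(e)(-2R)$.

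Let $J\subseteq\cO_\cX$ be the preimage of $\ker(I\to\cL)$. We have an exact sequence
$$0\to\cL\to\cO_\cX/J\to\cO_F\to0,$$
so Lemma \ref{lem-mult} applies to $J$. The image of the resulting map $\nu_*\cG\to\cO_\cX/J$ is nonzero and is annihilated by $I$. A section outside $\cL$ is a unit at the generic point of $F$, and is not annihilated by $I$. Thus the image lies in $\cL$. As before, it is an $\cO_{\P^2}$-submodule of $\cO(e)$, so it lies in $\cO(e)(-2R)$. Since $H^2(\cG)=0$, we get $H^2(\cO(e-2))=0$. This is false for $e<0$, and the claim follows.

By the claim and Serre duality, for all $i\geq0$ we have
$$H^2(\Sym^iN^*)^*=\Hom(\Sym^iN^*,\omega_F)\subseteq\Hom(\Sym^i\nu^*N^*,\cO(-1))=0.$$
The theorem on formal functions gives $H^2(I^j)=0$ for all $j$. By \eqref{eq-van}, $H^1(\cO_{X_0}/I^j)=0$. Therefore
$$0\leq\chi(\cO_{X_0}/I^j)=\sum_{i<j}\chi(\Sym^iN^*)=\frac{1-c}{24}\,j^4+O(j^3).$$
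Thus $c\leq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-planes}]
By Propositions \ref{prop-shape} and \ref{prop-nocusp}, $F\cong\P^2$. Let $N=N_{F/X_0}$. Then $\det N^*\cong\cO(3)$ and $N\cong N^*(-3)$. By \eqref{eq-van} and Serre duality,
\begin{equation}\label{eq-N}
H^2(N^*(-3))=H^0(N^*(-3))=0.
\end{equation}
So every rank one subsheaf of $N^*$ has degree at most two, and $N^*$ is generically nef. Let $\cI$ be the ideal of $F$ in $\cX$. The exact sequence
$$0\to\cO_F\to\cI/\cI^2\to N^*\to0$$
shows that $\cI/\cI^2$ is generically nef too. By Serre duality,
\begin{equation}\label{eq-sym}
H^2\big((\cI^i/\cI^{i+1})(l)\big)=0\quad\text{for }i\geq0,\ l\geq-2.
\end{equation}

The case $l=0$ shows that $\cO_F(1)$ extends to the formal completion of $\cX$ along $F$. By Artin approximation \cite{Ar}, we may assume that it extends to a $g$-ample line bundle $\cO_\cX(1)$, after passing to an affine \'etale neighbourhood of $v$. The case $l=-2$ and the theorem on formal functions give $H^2(\cI^2(-2))=0$. By Lemma \ref{lem-flop} (3), $H^1(\cO_\cX(-2))=0$. Since $\cO_F(-2)$ has no cohomology, we obtain
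$$H^1(N^*(-2))\cong H^1\big((\cI/\cI^2)(-2)\big)\cong H^1\big((\cO_\cX/\cI^2)(-2)\big)=0.$$

Together with \eqref{eq-N}, this says that $N^*(-1)$ is $0$-regular, hence globally generated. It has degree one, so it restricts to $\cO\oplus\cO(1)$ on every line. By \cite{VdV}, a uniform rank two bundle on $\P^2$ either splits or is a twist of $T_{\P^2}$. Thus $N$ is $\cO(-1)\oplus\cO(-2)$ or $\Omega_{\P^2}$. In the first case $H^1(N)=0$, so $F$ deforms to the nearby fibres $X_t$. These deformations are contracted by $g$, contrary to $\Exc(g)\subseteq X_0$.
\end{proof}

\section{Hodge classes of transient contractions}\label{sec-hodge}

In this section, $\cX\to\Delta$ is a marked family of Calabi--Yau $n$-folds and $g:\cX\to\cV$ is a transient contraction. We shrink $\Delta$ so that $K_\cX\sim0$, and denote by $L\in\Lambda$ the pullback of an ample class on $\cV$. We fix a small disc $\mathbb D\subseteq\Delta$ around $0$ with coordinate $t$, and identify the cohomology groups of the fibres over $\mathbb D$. Let $\Omega_t$ be a holomorphic family of nonzero holomorphic $n$-forms on these fibres.

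We begin with the small case. The next computation is in the spirit of Bloch's semiregularity theorem \cite{Bl}.

\begin{lemma}\label{lem-period}
Suppose that $n=4$ and $g$ is small, and let $F$ be a plane contracted by $g$. Then the function $t\mapsto\int_{[F]}\Omega_t$ on $\mathbb D$ is not identically zero.
\end{lemma}

\begin{proof}
The inclusion $f_0:F\to X_0$ does not deform to the nearby fibres. So there is a largest integer $a\geq1$ such that it extends to a $\Delta$-morphism $F\times\Spec\C[t]/(t^a)\to\cX$. The obstruction to extending this morphism one step further is a nonzero class
$$\theta\in H^1(T_{X_0}|_F)\cong H^1(N),\qquad N=N_{F/X_0}.$$
By Theorem \ref{thm-planes}, $N\cong\Omega_{\P^2}$. Hence $\theta\wedge\theta\in H^2(\det N)\cong H^2(\omega_F)$ is nonzero.

Choose a finite open cover $\{U_i\}$ of $F$ and holomorphic families of maps $f^i_t:U_i\to X_t$ which agree with the given morphism modulo $t^a$. The coefficients of $t^a$ in their differences form a \v{C}ech cocycle representing $\theta$. Glue the maps $f^i_t$ by a partition of unity, using a smooth embedding in a Euclidean space and a smooth retraction onto $X_t$. This gives smooth maps $f_t:F\to X_t$ such that, in local coordinates,
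$$\bar\partial f_t=t^a\beta+O(|t|^{a+1}),$$
where $\beta$ is a Dolbeault representative of $\pm\theta$.

The form $f_t^*\Omega_t$ has type $(2,2)$ on $F$, so it is quadratic in $\partial f_t$ and quadratic in $\bar\partial f_t$. In its leading term, the two factors $\partial f_0$ fill the tangent directions of $F$, so only the normal component of $\beta$ contributes. Therefore
$$\int_{[F]}\Omega_t=\int_Ff_t^*\Omega_t=\kappa\,t^{2a}\int_F\theta\wedge\theta+O(|t|^{2a+1}),$$
where $\kappa$ is a nonzero constant and $\Omega_0$ identifies $\det N$ with $\omega_F$.
\end{proof}

\begin{proposition}\label{prop-small}
Suppose that $n=4$ and $g$ is small. Let $d$ be the index of $\T_\Z\oplus\T_\Z^\perp$ in $H^4(X_0,\Z)/\text{\rm torsion}$. Then there is a class in $\T_\Z$ of square at most $3d^2$ which has type $(2,2)$ at $0$, but not at a general point of $\mathbb D$.
\end{proposition}

\begin{proof}
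Let $F$ be a contracted plane. Write $[F]=u+w$ with $u\in\T$ and $w\in\T^\perp$. Both classes have type $(2,2)$ on $X_0$, and $du$ is integral. By Lemma \ref{lem-period}, $u\cdot\Omega_t=[F]\cdot\Omega_t\neq0$ for general $t$, so $u$ does not remain of type $(2,2)$. Moreover,
$$u^2+w^2=[F]^2=c_2(\Omega_{\P^2})=3.$$

It remains to see that $w^2\geq0$. We have $L\cup[F]=0$ and $L\cup u=0$, so $L\cup w=0$. The class $L$ is ample on $X_t$ for $t\neq0$. Hence $L:H^4\to H^6$ is surjective, and so is $L:H^{2,2}(X_0)\to H^{3,3}(X_0)$. For an ample class $A$ on $X_0$, it follows that $w$ is a limit, as $\epsilon\to0^+$, of real $(2,2)$-classes which are primitive for $L+\epsilon A$. These have nonnegative square by the Hodge--Riemann relations.
\end{proof}

We turn to the divisorial case, where $n$ is arbitrary.

\begin{lemma}\label{lem-samefibre}
Suppose that $g$ is extremal and divisorial, and let $\psi:\cX\dashrightarrow\cX^+$ be its flop. Then $\psi$ induces an isomorphism $X_0\cong X_0^+$ of central fibres.
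\end{lemma}

\begin{proof}
The morphism $g$ is small as a morphism of total spaces, and its flop exists and is $\Q$-factorial by \cite{BCHM}. The pair $(\cX^+,X_0^+)$ is crepant to $(\cX,X_0)$, so it is plt. Hence $X_0^+$ is normal, and $\Omega_0$ generates its canonical sheaf. This form vanishes along every exceptional divisor over the smooth variety $X_0$. Thus $X_0\dashrightarrow X_0^+$ extracts no divisor, and the pushforward $\Lambda=\Cl(X_0)_\Q\to\Cl(X_0^+)_\Q$ is surjective.

There is a second map $\Lambda\to\Cl(X_0^+)_\Q$: take the strict transform on $\cX^+$ of a divisor on $\cX$, and restrict it to $X_0^+$. It is injective, since a divisor which is numerically trivial on $X_0^+$ is numerically trivial on the other fibres. By comparing dimensions, both maps are bijective. In particular $X_0\dashrightarrow X_0^+$ is an isomorphism in codimension one, and the second map becomes an automorphism $r$ of $\Lambda$.

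Let $R$ be the ray contracted by $g$. The classes in $R^\perp$ come from $\cV$, so $r$ fixes them. Let $H\in\Lambda$ be the transform of an ample class on $\cX^+$. Then $H\notin R^\perp$, so $r(H)\notin R^\perp$. The class $r(H)$ is the transform of an ample class on $X_0^+$, so some multiple of it has no fixed divisor. Since curves in $R$ cover a divisor of $X_0$, we get $r(H)\cdot R>0$. Thus $X_0\dashrightarrow X_0^+$ is an isomorphism in codimension one over $\cV$ which takes a relatively ample divisor to a relatively ample divisor. Such a map is an isomorphism.
\end{proof}

\begin{proposition}\label{prop-div}
Suppose that $g$ is extremal and divisorial. Then there is an isometry $\rho$ of $\T_\Z$ which preserves the Hodge structure at $0$, but not at all points of $\mathbb D$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-samefibre}, $\cX$ and $\cX^+$ are two smooth deformations of $X_0$. After shrinking $\mathbb D$, they are induced by maps $\gamma,\gamma^+$ from $\mathbb D$ to the Kuranishi space of $X_0$. For $t\neq0$, the flop restricts to an isomorphism $\psi_t:X_t\to X_t^+$. These isomorphisms induce one automorphism $\rho$ of the ring $H^*(X_0,\Z)$, independent of $t$. It restricts to an isometry of $\T_\Z$. It fixes $L$, because $L$ comes from $\cV$ on both families. It carries the Hodge filtration at $\gamma(t)$ to the one at $\gamma^+(t)$. Letting $t\to0$, we see that it preserves the Hodge structure of $X_0$.

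Suppose that $\rho|_\T$ preserves the Hodge structure of $X_t$ for all $t\in\mathbb D$. Then
$$H^{n,0}(X_t^+)=\rho\big(H^{n,0}(X_t)\big)=H^{n,0}(X_t),$$
and $\gamma=\gamma^+$ by the local Torelli theorem. So there is an isomorphism $\iota:\cX^+_{\mathbb D}\to\cX_{\mathbb D}$ of deformations of $X_0$. Consider the bimeromorphic map $\phi=\iota\circ\psi$ of $\cX_{\mathbb D}$. For $t\neq0$, $\phi_t$ is an automorphism of $X_t$ which fixes the ample class $L$. It has finite order, because $X_t$ has no nonzero vector field. For some $e>0$ we have $\phi_t^e=\mathrm{id}$ for uncountably many $t$, and hence $\phi^e=\mathrm{id}$.

Near a point of $X_0\setminus\Exc(g)$, the map $\phi$ is biholomorphic, fixes $X_0$ pointwise, and preserves $t$. Its differential at this point is unipotent and of finite order, so it is the identity. An automorphism of finite order can be linearized at a fixed point, and therefore $\phi=\mathrm{id}$. Then the flop $\psi$ is an isomorphism, which is absurd.
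\end{proof}

\section{Generic invariance of nef cones}\label{sec-main}

We now prove Theorems \ref{intro-main} and \ref{intro-c1}.

\begin{theorem}\label{thm-main}
Let $X\to T$ be a smooth projective family of Calabi--Yau manifolds of dimension $n\leq4$ over an irreducible variety. Then $\Nef(X_t)$ is the nef cone of a very general fibre for all $t$ in a dense Zariski open subset of $T$.
\end{theorem}

\begin{proof}
We may shrink $T$ and pass to a finite \'etale cover, so we assume that the family is marked. The variation $\End(\T_\Z)$ has weight zero. It is polarized by a fixed positive multiple of the form $\operatorname{tr}(u^\dagger u')$, where $\dagger$ is the adjoint for the intersection form. Every isometry $\rho$ satisfies $\operatorname{tr}(\rho^\dagger\rho)=\operatorname{rank}\T$. We apply Lemma \ref{lem-cdk} to $\End(\T_\Z)$ with the corresponding bound. If $n=4$, we also apply it to $\T_\Z$ with the bound $3d^2$ of Proposition \ref{prop-small}, noting that $d$ is the same for all fibres. Let $U$ be the intersection of the resulting open subsets.

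Suppose that $s\in U$ and $\Amp(X_s)\neq\mathcal A$. By Lemma \ref{lem-wall}, there is an extremal transient contraction over a curve through $s$. If it is divisorial, then Proposition \ref{prop-div} contradicts the choice of $U$. If it is small, then $n=4$ by Remark \ref{rmk-dim}, and Proposition \ref{prop-small} contradicts the choice of $U$.
\end{proof}

\begin{corollary}\label{cor-finite}
In the situation of Theorem \ref{thm-main}, the set $Z$ of points where the nef cone differs from that of a very general fibre is Zariski closed. The pairs $(H^2(X_t,\Z),\Nef(X_t))$ with $t\in T$ fall into finitely many isomorphism classes.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main} and Noetherian induction, $T$ is a finite union of irreducible locally closed subsets on each of which the nef cone is locally constant. This proves the second assertion and shows that $Z$ is constructible. After a finite \'etale base change trivializing $H^2$, the set $Z$ is the union, over the rational classes $L\in\mathcal A$, of the closed sets where $L$ is not ample. A constructible set which is a countable union of Zariski closed sets is closed.
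\end{proof}

In particular, if the family is defined over $\overline\Q$, then the nef cone of a very general fibre already occurs on a fibre defined over $\overline\Q$.

Finally, we allow the other factors of the Beauville--Bogomolov decomposition. Let $Y$ be an irreducible symplectic manifold with Beauville--Bogomolov form $q$. We need two facts on its MBM classes, which are certain integral classes with $q<0$.
\begin{enumerate}
\item The K\"ahler cone of $Y$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the MBM classes of type $(1,1)$. An MBM class stays MBM under deformations which keep it of type $(1,1)$ (\cite{AV1}).
\item If $b_2(Y)\geq5$, then $q$ is bounded on the primitive MBM classes in the deformation class of $Y$ (\cite{AV2}, \cite{AV3}).
\end{enumerate}

\begin{theorem}\label{thm-c1}
Let $X\to T$ be a smooth projective family of fourfolds with numerically trivial canonical divisor over an irreducible variety. There is a dense Zariski open subset $U\subseteq T$ such that every line bundle on $X$ which is nef on a very general fibre is nef on all fibres over $U$.
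\end{theorem}

\begin{proof}
We may make a dominant generically finite base change. By the decomposition theorem \cite{Be} for the geometric generic fibre, we may then assume that $X$ has a finite \'etale cover which is a product of families over $T$. One factor is a family of abelian varieties, and the others are families of Calabi--Yau manifolds or of irreducible symplectic manifolds. On the fibres, the pullback of a line bundle is numerically a sum of classes from the factors. It is nef if and only if each of these classes is nef. So it suffices to treat each factor separately, for flat classes $L$ which have type $(1,1)$ on all fibres. By adding small multiples of a relatively ample class $A$, we may assume that $L$ is ample on a very general fibre.

On an abelian variety of dimension $m$, the class $L$ is ample if and only if $L^i\cdot A^{m-i}>0$ for all $i$. This condition does not depend on the fibre. The Calabi--Yau factors are covered by Theorem \ref{thm-main}.

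For a symplectic factor, let $M\subseteq H^2$ be the local system of rational classes which have type $(1,1)$ on all fibres. We may assume that $\operatorname{rank}M\geq2$, since otherwise $L$ is a multiple of $A$. Suppose that $L$ is not ample on the fibre over $s$. By (1), some class $L'$ on the segment from $A$ to $L$ is orthogonal to a primitive MBM class $z$ which has type $(1,1)$ at $s$. Write $z=z'+z''$ with $z'\in M$ and $z''\in M^\perp$. Since $L'$ is ample on a very general fibre, (1) gives $z''\neq0$. So $z''$ has type $(1,1)$ at $s$ and does not remain so. In particular $b_2\geq5$.

We have $q(L')>0$ and $q(L',z')=0$, so $q(z')\leq0$. Therefore $-q(z'')\leq-q(z)$, which is bounded by (2). The denominator of $z''$ is bounded by the discriminant of $M$. By Lemma \ref{lem-cdk} for $M^\perp$, the point $s$ lies in a proper closed subset of $T$ which does not depend on $L$.
\end{proof}

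\end{document}
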